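\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cdb}{C_{\rm db}}
\newcommand{\Cint}{C_{\rm int}}
\newcommand{\Clin}{C_{\rm lin}}

\begin{document}
\title[Failure of linear extension in the polydisc]{On the failure of linear extension for interpolating sequences in the polydisc.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge4$ and $1\le p<\infty$. We prove that all the interpolating sequences for $H^p(\D^n)$ have a bounded linear extension operator if and only if $p=1$ or $p\ge2$, and that all the dual bounded sequences are interpolating if and only if $p=1$. This answers two questions of E.~Amar for these polydiscs. For $1<p<2$ the counterexamples come from a general theorem: every operator from $\ell^p_N$ to a quotient of $\ell^p_K$ is modelled by a finite subset of $\D^4$.

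For $p\ge2$ we answer both questions in every dimension. In particular there is a sequence in the bidisc which is dual bounded in $H^p$ for all finite $p$ and is not $H^2$-interpolating.
\end{abstract}
\maketitle

\section{Introduction}

Let $\D^n$ be the unit polydisc of $\C^n$ and let $H^p(\D^n)$, $1\le p<\infty$, be its Hardy spaces. For $a\in\D^n$ put $d(a):=\prod_i(1-|a_i|^2)$. If $S$ is a sequence of distinct points of $\D^n$, then $\ell^p(S)$ is the space of functions $y$ on $S$ such that
$$\|y\|_{p,S}^p:=\sum_{a\in S}d(a)|y_a|^p<\infty .$$

\begin{Definition}
The sequence $S$ is \emph{$H^p$-interpolating} if each $y\in\ell^p(S)$ is the restriction of a function in $H^p(\D^n)$. It has the \emph{linear extension property} (LEP) if this function can be given by a bounded linear operator $E:\ell^p(S)\to H^p(\D^n)$. It is \emph{dual bounded} in $H^p$ if there are $C>0$ and $\rho_a\in H^p(\D^n)$ with
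$$\forall a,b\in S,\qquad \rho_a(b)=\delta_{ab},\qquad \|\rho_a\|_p\le C\,d(a)^{1/p}.$$
\end{Definition}

The LEP implies interpolation, and interpolation implies dual boundedness. E.~Amar \cite{Am06} asked, for the ball and the polydisc, about the converses.

\smallskip
(Q1) Is a dual bounded sequence in $H^p$ always $H^p$-interpolating?

(Q2) Does an $H^p$-interpolating sequence always have the LEP?
\smallskip

For $p=1$ both answers are positive, by the formula $Ey=\sum y_a\rho_a$. For $p=2$ the interpolant of least norm settles (Q2). In the disc both answers are positive for all $p$, by the work of L.~Carleson \cite{Ca} and of H.~Shapiro and A.~Shields \cite{SS}; see \cite{Am06} for the history of the LEP. A.~Schuster and K.~Seip \cite{ScSe} gave a positive answer to (Q1) for the Bergman spaces of the disc. For bounded functions, A.~Bernard \cite{Be} obtained linear extension in the setting of uniform algebras.

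In the polydisc, the known results on (Q1) assume that $S$ is a Carleson sequence, and they give interpolation only in $H^s$ for $s<p$ \cite{Am06,Am19a}. N.~Chalmoukis and A.~Dayan \cite{CD} showed that an interpolating sequence need not be Carleson when $p\le2$. They deduced from \cite{Am19a} that restriction to an interpolating sequence maps $H^p$ into $\ell^p(S)$ when $p\ge4$, and they left the range $2<p<4$ open. A positive answer to (Q2) for $p\ge2$ is stated in the preprint \cite{Am19b}. The argument there takes the Carleson embedding for holomorphic functions to be independent of the exponent, a point questioned in \cite{CD}.

Our main results are the following two.

\begin{Theorem}\label{noLEP}
Let $n\ge4$ and $1<p<2$. There is an $H^p(\D^n)$-interpolating sequence which does not have the LEP.
\end{Theorem}

\begin{Theorem}\label{noInt}
(i) Let $n\ge2$. There is a sequence in $\D^n$ which is dual bounded in $H^p$ for every $1\le p<\infty$ and is not $H^p$-interpolating for any $2\le p<\infty$.

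(ii) Let $n\ge4$ and $1<p<2$. There is a sequence in $\D^n$ which is dual bounded in $H^p$ and is not $H^p$-interpolating.
\end{Theorem}

The range of $p$ in theorem~\ref{noLEP} is sharp, by the next theorem. It gives an independent proof of the LEP for $p>2$, and it closes the gap $2<p<4$ of \cite{CD}.

\begin{Theorem}\label{positive}
Let $n\ge1$ and $2<p<\infty$, and let $S$ be $H^p(\D^n)$-interpolating. Then restriction to $S$ is bounded from $H^s$ to $\ell^s(S)$ for every $1<s<\infty$. Moreover there is $q>p$ such that $S$ is $H^s$-interpolating with the LEP for every $1\le s<q$.
\end{Theorem}

So (Q1) and (Q2) are decided for all finite $p$ when $n\ge4$, and for all $n$ when $p\ge2$. We do not settle them when $n\in\{2,3\}$ and $1<p<2$.

Section~\ref{sKer} contains the tools, and section~\ref{sCar} proves theorem~\ref{positive}. In section~\ref{sWei} we show that vanishing on a suitable interpolating set has the same effect as adding a weight to the norm. In section~\ref{sMain} we use such weights to model an arbitrary operator from $\ell^p_N$ to a quotient of $\ell^p_K$. Theorems~\ref{noLEP} and~\ref{noInt}(ii) follow in section~\ref{sApp}. Section~\ref{sBi}, which relies only on section~\ref{sKer}, treats the bidisc.

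\section{Reproducing kernels.}\label{sKer}

Integrals on $\T^n$ are taken for the normalized Lebesgue measure, and $|U|$ is the measure of $U$. The exponent conjugate to $p$ is $p'$. Except in section~\ref{sCar}, the constants in $\lesssim$ and $\simeq$ depend at most on the exponent and on the dimension. We set
$$k_a(z):=\prod_i\frac1{1-\bar a_iz_i},\qquad P_a:=d(a)|k_a|^2,\qquad \kappa_a:=(d(a)k_a)^2 .$$
On $\T^n$, $P_a$ is the Poisson kernel and $|\kappa_a|=d(a)P_a\le4^n$. We have
\begin{equation}\label{eval}
\kappa_a(a)=1,\qquad\|\kappa_a\|_p^p\lesssim d(a),\qquad d(a)|f(a)|^p\le\|f\|_p^p\quad(f\in H^p).
\end{equation}
The Szeg\H o projection $\mathcal P$ is bounded on $L^p(\T^n)$ for $1<p<\infty$, and $\mathcal PP_a=k_a$. We shall often use Fej\'er's lemma: for $\phi\in L^1(\T^2)$ and $g\in L^\infty(\T^2)$,
\begin{equation}\label{fejer}
\int\phi(u)\,g(u_1^m,u_2^m)\longrightarrow\int\phi\int g\qquad(m\to\infty).
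\end{equation}

\subsection{Reduction to finite sets.}
Let $\Cdb(S,p)\le\Cint(S,p)\le\Clin(S,p)$ be the best constants for dual boundedness, for interpolation with $\|f\|_p\le C\|y\|_{p,S}$, and for linear extension. By the closed graph theorem, $S$ is $H^p$-interpolating if and only if $\Cint(S,p)<\infty$.

\begin{Lemma}\label{glue}
Let $S_1,S_2,\dots$ be finite subsets of $\D^n$ and let $n'\ge n$. There is a sequence $S\subset\D^{n'}$ such that, for all $p$ and for each of the three constants,
$C_*(S,p)\simeq\sup_kC_*(S_k,p)$.
\end{Lemma}

\begin{proof}
The constants of a set do not change if we add zero coordinates. Nor do they change under an automorphism $\varphi$ of the first variable, because $f\mapsto(\varphi')^{1/p}f\circ\varphi$ is an isometry of $H^p$.

Let $\zeta_k:=e^{i/k}$ and let $h_k$ be a power of $(1+\bar\zeta_kz_1)/2$, the powers being so high that $\sum|h_k|\le2$. We move $S_1,S_2,\dots$ in turn, bringing the first coordinates of $S_k$ close to $\zeta_k$. Let $b_k(z_1)$ be the Blaschke product with these coordinates as zeros. We can ensure that $|h_k|\ge1/2$ on $S_k$ and that $|b_k|\ge1-2^{-k}$ on $S_l$ for all $l\ne k$.

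Put $S:=\bigcup S_k$ and $\chi_k:=h_k\prod_{l\ne k}b_l$. Then $|\chi_k|\ge1/8$ on $S_k$ and $\chi_k=0$ on $S\setminus S_k$. If $f_k=y/\chi_k$ on $S_k$, then $f:=\sum\chi_kf_k$ equals $y$ on $S$, and $\|f\|_p^p\le2^p\sum\|f_k\|_p^p$. This gives the upper bounds. The lower bounds hold because $S_k\subset S$.
\end{proof}

\subsection{Layers in the bidisc.}
For integers $r,s\ge1$ we define the \emph{layer}
$$\Gamma(r,s):=\{c\in\D^2:\ c_1^r=c_2^s=1/4\}.$$
It has $rs$ points, and $d(c)\simeq1/(rs)$ for each of them. With $c^*:=(c_1/|c_1|,c_2/|c_2|)$ and $\phi$ a bounded function on $\T^2$, put
$$\Sigma_{r,s}\phi:=\frac1{rs}\sum_{c\in\Gamma(r,s)}\phi(c^*)P_c .$$
In one variable, Fourier series give $\frac1r\sum_{z^r=\alpha}P_z(x)=P_\alpha(x^r)$. Hence
\begin{equation}\label{pi}
\pi_{r,s}:=\Sigma_{r,s}1=P_{1/4}(u_1^r)P_{1/4}(u_2^s)\le3 .
\end{equation}
Since $P_{c_1}(u_1)\lesssim r^{-1}|u_1-c_1^*|^{-2}$, the points with $|u_1-c_1^*|\ge\eta$ contribute $\lesssim1/(r\eta)$ to this sum, and similarly for the second variable. So, if $\phi$ is constant on $\{v:|v_1-u_1|<\eta_1,\ |v_2-u_2|<\eta_2\}$, then
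\begin{equation}\label{local}
|\Sigma_{r,s}\phi(u)-\phi(u)\pi_{r,s}(u)|\lesssim\sup|\phi|\cdot\min\Big(1,\frac1{r\eta_1}+\frac1{s\eta_2}\Big).
\end{equation}

Let $B_r(z):=(4z^r-1)/(4-z^r)$, a Blaschke product. For $c\in\Gamma(r,s)$ put
$$e_c(u):=\Big(\frac{B_r(u_1)}{B_r'(c_1)(u_1-c_1)}\cdot\frac{B_s(u_2)}{B_s'(c_2)(u_2-c_2)}\Big)^2 .$$
Then $e_c(c')=\delta_{cc'}$ on the layer. As $|B_r'(c_1)|\simeq r$ and $|B_s'(c_2)|\simeq s$, we get from (\ref{pi}) and the maximum principle
\begin{equation}\label{ec}
|e_c|\lesssim\frac{P_c}{rs}\ \text{ on }\T^2,\qquad\sum_{c\in\Gamma(r,s)}|e_c|\lesssim1\ \text{ on }\overline\D{}^2 .
\end{equation}
Finally, if $|z|^r=1/4$ and $x:=r'/r\le1/2$, then
\begin{equation}\label{blaschke}
|B_{r'}(z)|\ge\frac{4^{1-x}-1}{4-4^{-x}}\ge e^{-Cr'/r}.
\end{equation}

\section{Carleson sequences.}\label{sCar}

In this section the constants may depend on $S$. We write $P[\phi](a):=\int\phi P_a$, and we use the Carleson condition in its form for Poisson integrals.

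\begin{Definition}
A sequence $S\subset\D^n$ is \emph{Carleson} if $\phi\mapsto P[\phi]|_S$ is bounded from $L^s(\T^n)$ to $\ell^s(S)$ for every $1<s<\infty$.
\end{Definition}

Theorem~\ref{positive} follows from the next two lemmas. The first one starts with a classical argument on copies of $\ell^r$ in $L^r$; compare L.~Dor \cite{Dor}.

\begin{Lemma}
If $S$ is $H^p$-interpolating with $2<p<\infty$, then $S$ is Carleson.
\end{Lemma}

\begin{proof}
Let $r:=p'<2$ and $g_a:=d(a)P_a$, and let $c$ be finitely supported on $S$. Since $\int f\sum c_ag_a=\sum d(a)c_af(a)$, interpolation gives $\|c\|_{r,S}\lesssim\|\sum c_ag_a\|_r$. We average over changes of signs of the $c_a$ and use H\"older's inequality:
$$\|c\|_{r,S}^r\lesssim\int\Big(\sum|c_ag_a|^2\Big)^{r/2}\le\Big(\sum\int|c_ag_a|^r\Big)^{r/2}\Big(\int\max_a|c_ag_a|^r\Big)^{1-r/2}.$$
As $\int g_a^r\lesssim d(a)$, we obtain
\begin{equation}\label{max}
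\sum d(a)|c_a|^r\lesssim\int\max_a|c_ag_a|^r .
\end{equation}

For $a\in\D$ and $x,v\in\T$ we have
$$\big|v-|a|x\big|\le|v-a|+|x-a|+1-|a|\le\frac{3|x-a|\,|v-a|}{1-|a|},$$
so $g_a(x)P_a(v)\le36P_{|a|x}(v)$. Using this in each variable, we get for $a\in\D^n$ and $\phi\ge0$
$$g_a(x)P[\phi](a)\lesssim\phi^*(x):=\sup_{0\le t_i<1}P[\phi](t_1x_1,\dots,t_nx_n).$$
The function $\phi^*$ is dominated by an iterated Hardy--Littlewood maximal function.

Let $1<s\le r$. We apply (\ref{max}) to $c_a=P[\phi](a)^{s/r}$ on finite subsets of $S$. Since $g_a^r\lesssim g_a^s$,
$$\sum d(a)P[\phi](a)^s\lesssim\|\phi^*\|_s^s\lesssim\|\phi\|_s^s .$$
For $s>r$ we use Jensen's inequality $P[\phi]^s\le P[\phi^{s/r}]^r$.
\end{proof}

We shall use a theorem of I.~Shneiberg \cite{Sh}, see also \cite[Theorem A.1]{ABES}: \emph{if a linear operator is bounded from $L^s(\mu)$ to $L^s(\nu)$ for all $1<s<\infty$, then the set of $s$ for which it is bounded below is open.} Once dual boundedness is known for some $q>p$, the proof below follows the idea of \cite{Am06,Am19a}.

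\begin{Lemma}
Let $S$ be Carleson and $H^p$-interpolating, with $1<p<\infty$. There is $q>p$ such that $S$ is $H^s$-interpolating with the LEP for all $1\le s<q$.
\end{Lemma}

\begin{proof}
By duality, $Vc:=\sum d(a)c_ak_a=\mathcal P\sum d(a)c_aP_a$ is bounded from $\ell^s(S)$ to $L^s$ for all $1<s<\infty$. It is bounded below for $s=p'$, hence for $s=q'$ with some finite $q>p$. So the functional $Vc\mapsto d(a)c_a$ has norm $\lesssim d(a)^{1/q}$ for the $L^{q'}$ norm. By the Hahn--Banach theorem it is given by integration against some $\bar\phi_a$ with $\|\phi_a\|_q\lesssim d(a)^{1/q}$. Then $\rho_a:=\mathcal P\phi_a$ satisfies $\rho_a(b)=\delta_{ab}$ and $\|\rho_a\|_q\lesssim d(a)^{1/q}$.

Put $Ey:=\sum y_a\rho_a\kappa_a$. H\"older's inequality gives
$$\int|\phi\rho_a\kappa_a|\lesssim d(a)\,P[|\phi|^{q'}](a)^{1/q'}.$$
If $1<s<q$, the Carleson property with the exponent $s'/q'>1$ yields $\int|\phi\,Ey|\lesssim\|y\|_{s,S}\|\phi\|_{s'}$. If $s=1$, take $\phi=1$.
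\end{proof}

\section{Sequences which act as weights.}\label{sWei}

\subsection{Staircases.}
Given integers $L,m\ge1$, put $r_j:=2^jm$, $s_j:=2^{L-j}m$ and $\Gamma_j:=\Gamma(r_j,s_j)$ for $1\le j\le L$. We call $\Gamma:=\bigcup\Gamma_j$ a \emph{staircase}. We write $\Sigma_j,\pi_j$ for $\Sigma_{r_j,s_j},\pi_{r_j,s_j}$, and
$$\Delta_l:=\frac1l\sum_{j\le l}(\pi_j-1).$$
The interpolation property in the next lemma is close to the one in \cite[Section 4]{CD}, but we need explicit functions.

\begin{Lemma}\label{stair}
There are functions $\rho_c$, $c\in\Gamma$, holomorphic near $\overline\D{}^2$, such that $\rho_c(c')=\delta_{cc'}$ on $\Gamma$, $\rho_c(0)=0$, $|\rho_c|\lesssim d(c)P_c$ on $\T^2$, and
$$\Big\|\sum y_c\rho_c\Big\|_p\lesssim\|y\|_{p,\Gamma}\qquad(1\le p\le2).$$
Moreover $\|\Delta_l\|_q\lesssim l^{-1/2}$ for $1\le q<\infty$. The constants do not depend on $L,m,l$.
\end{Lemma}

\begin{proof}
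The inner function
$$\Pi_j(u):=u_1\prod_{k<j}B_{r_k}(u_1)^2\prod_{k>j}B_{s_k}(u_2)$$
vanishes at $0$ and on $\Gamma\setminus\Gamma_j$. By (\ref{blaschke}), $|\Pi_j|\gtrsim1$ on $\Gamma_j$. For $c\in\Gamma_j$ put $\rho_c:=e_c\Pi_j/\Pi_j(c)$. Then (\ref{ec}) gives the pointwise bound and the case $p=1$. With the Cauchy--Schwarz inequality, it also gives the case $p=2$ for $y$ supported on one layer.

Let $c\in\Gamma_j$ and $c'\in\Gamma_{j'}$ with $j<j'$. As a function of $u_1\in\T$, the product $\rho_{c'}\bar\rho_c$ is $u_1^2(1-\bar c_1u_1)^{-2}$ times a bounded holomorphic function, so its integral is zero. Thus different layers are orthogonal, which gives the case $p=2$. The Riesz--Thorin theorem gives the other values of $p$.

For the last assertion, write
$$l\Delta_l=\sum_{\gamma\in\mathbb Z^2\setminus\{0\}}4^{-|\gamma_1|-|\gamma_2|}\sum_{j\le l}u_1^{\gamma_1r_j}u_2^{\gamma_2s_j}.$$
Each inner sum is lacunary, with ratio $2$, in at least one of the variables. So its $L^q$ norm is $\lesssim\sqrt l$ \cite[Ch.~V, \S8]{Zy}.
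\end{proof}

\subsection{Weights.}
In the rest of this section and in section~\ref{sMain} we fix $1<p\le2$. The points of $\D^4$ are written $(u,w)\in\D^2\times\D^2$. A set $U\subset\T^2$ is \emph{regular} if $|U|>0$ and $|\partial U|=0$. For $f\in H^p(\D^4)$ put
$$M_Uf(w):=\frac1{|U|}\int_Uf(u,w)\,du .$$
This function belongs to $H^p(\D^2)$, with norm at most $|U|^{-1/p}\|f\|_p$. Note that $M_{\T^2}f=f(0,\cdot)$. For an arc $I\subset\T$ let
$$U[I,m]:=\{u\in U:\ (u_2/u_1)^m\in I\}.$$

\begin{Lemma}\label{slice}
As $m\to\infty$, the mean of a continuous function over $U[I,m]$ tends to its mean over $U$. For each $w\in\D^2$, $M_{U[I,m]}f(w)\to M_Uf(w)$ uniformly for $\|f\|_p\le1$.
\end{Lemma}

\begin{proof}
The first assertion follows from (\ref{fejer}), and so does $|U[I,m]|\to|U||I|$. Let $h\in H^p(\D^2)$ and let $\phi$ be a trigonometric polynomial of degree less than $m$ in each variable. Then $\int h\phi\,(u_2/u_1)^{km}=0$ for all $k\ne0$, so
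$$\int h\phi\,1_I\big((u_2/u_1)^m\big)=|I|\int h\phi .$$
Take $h=f(\cdot,w)$ and approximate $1_U$ by $\phi$ in $L^{p'}$.
\end{proof}

\begin{Proposition}\label{weight}
Let $U_i$ be finitely many disjoint regular sets, and let $\nu_i$ be finite positive measures with compact support in $\D^2$. Let $\mathcal F$ be a finite family of functions, holomorphic near $\overline\D{}^4$, such that
\begin{equation}\label{cost}
\forall F\in\mathcal F,\qquad\|F\|_p^p+\sum_i\frac1{|U_i|}\int_{U_i}\int|F(u,w)|^p\,d\nu_i(w)\,du<1 .
\end{equation}
Then there is a finite set $T\subset(\D^2\setminus\{0\})\times\D^2$ with the following properties, where the constants depend only on $p$.
\begin{itemize}
\item[(a)] For each $y\in\ell^p(T)$ there is $f$ with $f|_T=y$, $f(0,\cdot)=0$ and $\|f\|_p\lesssim\|y\|_{p,T}$.
\item[(b)] For each $F\in\mathcal F$ there is $f$ with $f|_T=0$, $f(0,\cdot)=F(0,\cdot)$ and $\|f\|_p\lesssim1$.
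\item[(c)] If $f\in H^p(\D^4)$ and $f|_T=0$, then $\sum_i\int|M_{U_i}f|^pd\nu_i\lesssim\|f\|_p^p$.
\end{itemize}
\end{Proposition}

\begin{proof}
\emph{Reduction to point masses.} We may change the family $(U_i,\nu_i)$, provided that (\ref{cost}) stays true and that the left side of (c) decreases by at most $\|f\|_p^p$. We do so three times.

First, the functions $M_{U_i}f$ with $\|f\|_p\le1$ are bounded and equicontinuous on compact sets. So we may take each $\nu_i$ finitely supported.

Next, we attach disjoint arcs $I_b$ to the atoms $b$ of $\nu_i$, and we replace $(U_i,\nu_i)$ by the pairs $(U_i[I_b,m],\nu_i(\{b\})\delta_b)$. Lemma~\ref{slice} allows this for large $m$.

Last, we cut each set into regular pieces of small diameter, up to a null set, and we share its mass among the pieces in proportion to their measure. By Jensen's inequality the left side of (c) does not decrease.

So we may assume $\nu_i=t_i\delta_{b_i}$. By (\ref{eval}) in the variable $w$,
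\begin{equation}\label{fibre}
\sum_id(b_i)\int_{U_i}|f(u,b_i)|^p\,du\le\|f\|_p^p\qquad(f\in H^p(\D^4)).
\end{equation}
If the pieces are small enough, (\ref{cost}) and (\ref{fibre}) give
\begin{equation}\label{cost2}
\forall F\in\mathcal F,\qquad\sum_i\big(t_i+d(b_i)|U_i|\big)\sup_{U_i}|F(\cdot,b_i)|^p<1 .
\end{equation}

\emph{The set $T$.} Let $L_i\ge1$ be the least integer with $t_i\le L_i^{p/2}d(b_i)|U_i|$. Then
\begin{equation}\label{Li}
t_i\le L_i^{p/2}d(b_i)|U_i|\le2t_i+d(b_i)|U_i| .
\end{equation}
Take the staircase with $L:=\max L_i$ and a new large parameter $m$. Put
$$T_i:=\{c\in\Gamma_1\cup\dots\cup\Gamma_{L_i}:\ c^*\in U_i\},\qquad T:=\bigcup_iT_i\times\{b_i\}.$$
The sets $T_i$ are disjoint. Below, $o(1)$ refers to $m\to\infty$. By (\ref{local}) and dominated convergence,
\begin{equation}\label{conv}
\|\Sigma_j1_{U_i}-1_{U_i}\pi_j\|_q=o(1)\qquad(q<\infty).
\end{equation}

\emph{Proof of (a).} Put $Ey(u,w):=\sum_{(c,b)\in T}y_{(c,b)}\rho_c(u)\kappa_b(w)$. Apply lemma~\ref{stair} for fixed $w$, then integrate in $w$ using (\ref{eval}).

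\emph{Proof of (b).} Put $f:=F-E(F|_T)$. We have
$$E(F|_T)=\sum_iG_i(u)\kappa_{b_i}(w),\qquad G_i:=\sum_{c\in T_i}F(c,b_i)\rho_c .$$
Since $|G_i|\lesssim\|F\|_\infty\sum_j\Sigma_j1_{U_i}$, (\ref{conv}) shows that $G_i\to0$ in $L^p(\T^2\setminus U_i)$. The proportion of points $c$ of a layer with $c^*\in U_i$ tends to $|U_i|$, and $c-c^*\to0$. So lemma~\ref{stair} gives
$$\|G_i\|_2^2\lesssim L_i|U_i|\sup_{U_i}|F(\cdot,b_i)|^2+o(1).$$
By H\"older's inequality on each $U_i$,
\begin{align*}
\|E(F|_T)\|_p^p&\lesssim\sum_id(b_i)\int_{U_i}|G_i|^p+o(1)\\
&\lesssim\sum_iL_i^{p/2}d(b_i)|U_i|\sup_{U_i}|F(\cdot,b_i)|^p+o(1).
\end{align*}
This is $\lesssim1$ for large $m$, by (\ref{Li}) and (\ref{cost2}).

\emph{Proof of (c).} Let $f|_T=0$, $\|f\|_p\le1$ and $f_i:=f(\cdot,b_i)$. Then $\int f_i\,\Sigma_j1_{U_i}=0$ for $j\le L_i$. Averaging in $j$ and using (\ref{conv}), we get
$$\int_{U_i}f_i\,(1+\Delta_{L_i})=o(1),$$
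uniformly in $f$. Now $\Delta_{L_i}$ is a fixed function of $(u_1^m,u_2^m)$. By (\ref{fejer}) and lemma~\ref{stair}, its norm in $L^{p'}(U_i)$ is $\lesssim L_i^{-1/2}|U_i|^{1/p'}$ for large $m$. With (\ref{Li}) this gives
$$t_i|M_{U_i}f(b_i)|^p\lesssim d(b_i)\int_{U_i}|f_i|^p+o(1).$$
We sum over $i$, use (\ref{fibre}), and take $m$ large.
\end{proof}

\section{Main results}\label{sMain}

Let $\ell^p_N$ be $\C^N$ with the unweighted $\ell^p$ norm, and let $(\mathbf e_j)$ be its canonical basis. Let $Z$ be a subspace of $\ell^p_K$ and let $J:\ell^p_N\to\ell^p_K/Z$ be linear. A \emph{lifting} of $J$ is a linear map $\ell^p_N\to\ell^p_K$ whose composition with the quotient map is $J$. We denote by $\operatorname{lift}(J)$ the least norm of a lifting.

\begin{Theorem}\label{model}
Let $1<p\le2$. For every such $J$ there is a finite set $S\subset\D^4$ with
\begin{gather*}
\Cdb(S,p)\lesssim1+\max_j\|J\mathbf e_j\|,\\
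\|J\|\lesssim\Cint(S,p)\lesssim1+\|J\|,\qquad\operatorname{lift}(J)\lesssim\Clin(S,p).
\end{gather*}
The constants depend only on $p$.
\end{Theorem}

The proof consists in choosing the weights of proposition~\ref{weight}. We need two lemmas. The first one gives sets $V_k'$ on which a function can be changed at almost no cost in $H^p$. The means over $V_k'$ and over $U$ still agree approximately, as long as the function is under control on a small set $V_k''$.

\begin{Lemma}\label{switch}
Let $U$ be regular, $A\subset\D^2$ finite, $K\ge1$ and $0<\eps<1$. There are disjoint regular subsets $V_1',V_1'',\dots,V_K',V_K''$ of $U$, numbers $0<\theta_k<\eps$ and polynomials $\psi_k(u)$ such that:
\begin{itemize}
\item[(i)] $|M_Uf-(1-\theta_k)M_{V_k'}f-\theta_kM_{V_k''}f|\le\eps\|f\|_p$ on $A$, for all $f\in H^p(\D^4)$;
\item[(ii)] $\psi_k(0)=0$, $\|\psi_k\|_p\le\eps$, $|\psi_k-1|\le\eps$ on $V_k'$, and $|\psi_k|\le\eps$ on $V_l'\cup V_l''$ for $l\ne k$.
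\end{itemize}
\end{Lemma}

\begin{proof}
Let $I_0$ be an open arc of measure $\eps/2$. Runge's theorem gives a polynomial $h$ with $h(0)=0$ and $|h-1|\le\eps/2$ on $\T\setminus I_0$. Put $\eta:=\eps/(2\|h\|_\infty)$. Choose short disjoint closed arcs $I_1,\dots,I_K$ and trigonometric polynomials $D_k$ with $\|D_k\|_p\le\eta$ and $|D_k-\delta_{kl}|\le\eta$ on $I_l$, $1\le k,l\le K$.

By lemma~\ref{slice} we can fix $m$ so that $V_k:=U[I_k,m]$ satisfies $|M_Uf-M_{V_k}f|\le\eps\|f\|_p$ on $A$. For $m'>m\max\deg D_k$ put
$$\psi_k:=h\big((u_1u_2)^{m'}\big)D_k\big((u_2/u_1)^m\big),\qquad V_k'':=\{u\in V_k:(u_1u_2)^{m'}\in I_0\},$$
and $V_k':=V_k\setminus V_k''$. Then $\psi_k$ is a polynomial and (ii) holds. Property (i) holds with $\theta_k:=|V_k''|/|V_k|$, which tends to $\eps/2$ as $m'\to\infty$ by (\ref{fejer}).
\end{proof}

The second lemma dominates a given linear form by a positive measure.

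\begin{Lemma}\label{residue}
Let $A\subset\D^2$ be finite and let $\mu:A\to\C\setminus\{0\}$. There is a finite positive measure $\nu$, with compact support in $\D^2$, such that:
\begin{itemize}
\item[(i)] $|\sum_{a\in A}\mu(a)F(a)|\le\|F\|_{L^p(\nu)}$ for all $F$ holomorphic in $\D^2$;
\item[(ii)] for each $y\in\C^A$ there is an entire $F$ with $F|_A=y$ and
$\|F\|_{L^p(\nu)}\le3\,\|\sum_{a\in A}\mu(a)y_a\bar k_a\|_p$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $A$ is empty take $\nu=0$. Otherwise let $X=X_1\times X_2$ be the product of the two projections of $A$, and let $Q_i(z):=\prod_{x\in X_i}(z-x)$. Choose a polynomial $v$ with $e^{v(a)}=\mu(a)Q_1'(a_1)Q_2'(a_2)$ on $A$. Put
$$\Omega(w):=\frac{w_1w_2\,e^{v(w)}}{Q_1(w_1)Q_2(w_2)},\qquad\gamma_b:=\frac{e^{v(b)}}{Q_1'(b_1)Q_2'(b_2)}\quad(b\in X).$$
For $r<1$ close to $1$, the residue theorem gives
$\int_{\T^2}(F\Omega)(rw)\,dw=\sum_{b\in X}\gamma_bF(b)$, and $\gamma=\mu$ on $A$. So (i) holds for the measure defined by
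$$\int\phi\,d\nu:=2^p\int_{\T^2}(\phi|\Omega|^p)(rw)\,dw+(2\,\#X)^p\sum_{b\in X\setminus A}|\gamma_b|^p\phi(b).$$

For (ii), put
$$R_y(w):=\sum_{a\in A}\frac{\mu(a)y_a\,w_1w_2}{(w_1-a_1)(w_2-a_2)},\qquad F:=R_y/\Omega .$$
Then $F$ is entire, equals $y$ on $A$, and vanishes on $X\setminus A$. Hence $\|F\|_{L^p(\nu)}=2\|R_y(r\,\cdot)\|_p$. On $\T^2$ we have $R_y=\sum\mu(a)y_a\bar k_a$, and the $\bar k_a$ are linearly independent. So $\|R_y(r\,\cdot)\|_p\le\frac32\|R_y\|_p$ for all $y$, if $r$ is close enough to $1$.
\end{proof}

\begin{Proposition}\label{relations}
Let $A\subset A^*\subset\D^2$ be finite sets and let $x_a\in\ell^p_K$ for $a\in A^*$. Consider finitely many pairs $(g,y)$, with $g$ holomorphic near $\overline\D{}^2$ and $y\in\C^{A^*}$, such that
$$g=y\text{ on }A,\qquad\|g\|_p\le1,\qquad\Big\|\sum_{a\in A^*}y_a\bar k_a\,x_a\Big\|_{L^p(\T^2;\ell^p_K)}\le1 .$$
Then there is a finite set $T\subset(\D^2\setminus\{0\})\times\D^2$ with property (a) of proposition~\ref{weight} and the two properties below. The constants depend only on $p$.
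\begin{itemize}
\item[(b$'$)] For each of the pairs there is $f$ with $f|_T=0$, $f(0,\cdot)=g$ and $\|f\|_p\lesssim1$.
\item[(c$'$)] There is a linear map $Y:H^p(\D^4)\to\C^{A^*}$ such that $Yf(a)=f(0,a)$ for $a\in A$, and
$\|\sum_{a\in A^*}Yf(a)\,x_a\|\lesssim\|f\|_p$ whenever $f|_T=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
For $1\le k\le K$, let $\mu_k(a)$ be the $k$-th coordinate of $x_a$, let $A_k\subset A^*$ be the support of $\mu_k$, and let $\nu_k$ be given by lemma~\ref{residue}. Put $A_0:=A$. For each pair $(g,y)$, that lemma gives entire functions $F_k$ with
$$F_k=y\text{ on }A_k,\qquad\sum_k\|F_k\|_{L^p(\nu_k)}^p\le3^p .$$
Choose also a polynomial $G$ equal to $y$ on $A^*$. The constants in $O(\cdot)$ below may depend on all these data, but not on the small number $\eps$.

Apply lemma~\ref{switch} to $\T^2$ and $A^*$, with one index and the number $\eps$. We get $V_0',V_0'',\theta_0,\psi_0$. Apply it again to $V_0'$ and $A^*$, with $K$ indices and a number $\eps'\le\eps$. We get $V_k',V_k'',\theta_k,\psi_k$ for $1\le k\le K$. We take $\eps'$ so small that $\|\psi_0\psi_k\|_p\le\eps|V_0''|^{1/p}$.

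The sets and measures for proposition~\ref{weight} will be
$$(V_k',\nu_k),\quad1\le k\le K,\qquad\text{and}\qquad\Big(V_k'',\ \eps\sum_{a\in A_k}\delta_a\Big),\quad0\le k\le K .$$
These sets are disjoint. To each pair $(g,y)$ we attach the function
$$F(u,w):=g(w)+\psi_0(u)(G-g)(w)+\sum_{k=1}^K(\psi_0\psi_k)(u)\,(F_k-G)(w).$$
Then $F(0,\cdot)=g$ and $\|F\|_p\le1+O(\eps)$. Moreover:
\begin{itemize}
\item on $V_k'\times\D^2$, $k\ge1$, we have $F=F_k+O(\eps)$;
\item on $V_k''\times A_k$, $k\ge1$, we have $F_k-G=0$, so $F=O(1)$;
\item for $a\in A_0$ we have $G(a)=g(a)$, so the mean of $|F(\cdot,a)|^p$ over $V_0''$ is $O(1)$.
\end{itemize}
Hence the left side of (\ref{cost}) is at most $1+3^p+O(\eps)$, which is less than $4^p$ for small $\eps$. Proposition~\ref{weight}, applied to the functions $F/4$, gives a set $T$ with (a) and (b$'$).

Define $Yf:=f(0,\cdot)$ on $A$ and $Yf:=(1-\theta_0)M_{V_0'}f$ on $A^*\setminus A$. Let $f|_T=0$ and $\|f\|_p\le1$. Property (c) gives
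$$\sum_{k\ge1}\|M_{V_k'}f\|_{L^p(\nu_k)}^p\lesssim1,\qquad\theta_k|M_{V_k''}f|\lesssim\eps^{1-1/p}\ \text{ on }A_k\quad(0\le k\le K).$$
By lemma~\ref{switch}(i) we have $Yf=(1-\theta_0)M_{V_0'}f+O(\eps^{1/p'})$ on all of $A^*$. A second use of the same property gives, for $k\ge1$,
$$Yf=(1-\theta_0)(1-\theta_k)M_{V_k'}f+O(\eps^{1/p'})\quad\text{on }A_k .$$
By lemma~\ref{residue}(i),
$$\Big|\sum_a\mu_k(a)Yf(a)\Big|\le\|M_{V_k'}f\|_{L^p(\nu_k)}+O(\eps^{1/p'}).$$
Taking the $\ell^p$ norm in $k$ gives (c$'$), provided that $\eps$ was chosen small enough.
\end{proof}

\subsection{Proof of theorem~\ref{model}.}
Let $A=\Gamma_1\cup\dots\cup\Gamma_N$ be the staircase with $L=N$ and $m=1$, now in the variable $w$. Each layer has $2^N$ points. Fix any lifting $J_0$ of $J$, and put
$$x_a:=2^{-N}J_0\mathbf e_j\qquad(a\in\Gamma_j).$$
Let $\mathcal Y$ be a finite $\frac12$-net of the unit sphere of $\ell^p(A)$ which contains the normalized point masses. For $y\in\mathcal Y$, put $n(y):=1+\max_j\|J\mathbf e_j\|$ if $y$ is a point mass, and $n(y):=1+\|J\|$ otherwise.

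\emph{Extension of the data.} Let $y\in\mathcal Y$. Lemma~\ref{stair} gives $g$ with $g|_A=y$ and $\|g\|_p\lesssim1$. Define $\Phi:\T^2\to\ell^p_N$ by
$$\Phi_j:=2^{-N}\sum_{a\in\Gamma_j}y_aP_a .$$
By (\ref{pi}) and H\"older's inequality, $\|\Phi\|_{L^p(\ell^p_N)}\lesssim1$. Let $\zeta(w)$ be the point of $Z$ which minimizes $\|J_0\Phi(w)+\zeta(w)\|$. It is unique and continuous in $w$, by strict convexity. We have
$$\|J_0\Phi(w)+\zeta(w)\|=\|J\Phi(w)\|\le n(y)\|\Phi(w)\| .$$
Apply the operator $\phi\mapsto\overline{\mathcal P\bar\phi}$ to each coordinate. If $(z_l)$ is a basis of $Z$, we obtain functions $h_l\in H^p(\D^2)$ with
$$\Big\|\sum_{a\in A}y_a\bar k_ax_a+\sum_l\bar h_lz_l\Big\|_{L^p(\ell^p_K)}\lesssim n(y).$$

Choose disjoint nonempty open sets $O_l\subset\D^2\setminus A$, and put $x_a:=z_l$ for $a\in O_l$. The kernels $k_a$, $a\in O_l$, span a dense subspace of $H^p$, by duality and the identity theorem. We approximate each $h_l$ by a combination of these kernels. This gives a finite set $A^*\supset A$, with $x_a\in Z$ for $a\in A^*\setminus A$, and an extension of each $y\in\mathcal Y$ to $A^*$, such that
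$$\Big\|\sum_{a\in A^*}y_a\bar k_ax_a\Big\|_{L^p(\ell^p_K)}\lesssim n(y).$$
Apply proposition~\ref{relations} to the pairs $(g,y)$, each divided by a suitable constant times $n(y)$, and put
$$S:=(\{0\}\times A)\cup T .$$

\emph{Upper bounds.} By (b$'$), each $y\in\mathcal Y$ is interpolated on $\{0\}\times A$ by a function of norm $\lesssim n(y)$ which vanishes on $T$. Every unit vector of $\ell^p(A)$ is a sum $\sum_{k\ge0}\alpha_ky^{(k)}$ with $y^{(k)}\in\mathcal Y$ and $|\alpha_k|\le2^{-k}$. The data on $T$ are handled by (a). This proves the upper bounds for $\Cdb$ and $\Cint$.

\emph{Lower bounds.} For $\lambda\in\ell^p_N$, let $y^\lambda$ be equal to $\lambda_j$ on $\{0\}\times\Gamma_j$ and to $0$ on $T$. Then $\|y^\lambda\|_{p,S}\simeq\|\lambda\|$. Put $\beta f:=\sum_{a\in A^*}Yf(a)x_a$. If $f|_S=y^\lambda$, then (c$'$) gives
$$\beta f\in J_0\lambda+Z,\qquad\|\beta f\|\lesssim\|f\|_p .$$
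Hence $\|J\|\lesssim\Cint(S,p)$. If $E$ is a linear extension operator for $S$, then $\lambda\mapsto\beta Ey^\lambda$ is a lifting of $J$ of norm $\lesssim\|E\|$. \hfill$\square$

\section{Application to the polydisc.}\label{sApp}

\subsection{Proof of theorem~\ref{noLEP}.}
Let $q:=p'>2$. By a theorem of H.~Rosenthal \cite{Ro}, \emph{for $2<q<\infty$ the space $\ell^q$ has an uncomplemented subspace isomorphic to $\ell^q$.} The complex case follows from the real one by complexification. So there is a bounded operator $V:\ell^q\to\ell^q$, with $\|Vx\|\ge2\|x\|$, which has no bounded left inverse.

Let $R_K$ be the projection of $\ell^q$ on the first $K$ coordinates. Given $N$, choose $K$ such that $\|R_KVx\|\ge\|x\|$ on $\ell^q_N$. Put $X:=R_KV(\ell^q_N)$, and let $W:X\to\ell^q_N$ be the inverse of $R_KV$. The transpose
$$J_N:=W^*:\ \ell^p_N\longrightarrow X^*=\ell^p_K/X^\perp$$
has norm at most $1$. If $\tilde J_N$ is a lifting of $J_N$, then $\tilde J_N^*$ extends $W$, so $\tilde J_N^*R_KV$ is the identity on $\ell^q_N$. If the $\tilde J_N$ could be chosen uniformly bounded, a cluster point of $\tilde J_N^*R_K$ for the weak operator topology would be a left inverse of $V$. Hence $\sup_N\operatorname{lift}(J_N)=\infty$.

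Theorem~\ref{model} now gives finite sets $S_N\subset\D^4$ with $\Cint(S_N,p)$ bounded and $\Clin(S_N,p)$ unbounded. We conclude by lemma~\ref{glue}. \hfill$\square$

\subsection{Proof of theorem~\ref{noInt}(ii).}
Take $K=1$, $Z=0$ and $J\lambda:=\lambda_1+\dots+\lambda_N$. Theorem~\ref{model} gives finite sets with $\Cdb(S_N,p)\lesssim1$ and $\Cint(S_N,p)\gtrsim N^{1/p'}$. We conclude by lemma~\ref{glue}. \hfill$\square$

\section{The case of the bidisc.}\label{sBi}

Theorem~\ref{noInt}(i) follows from lemma~\ref{glue} and the next proposition. Indeed, for fixed $p$, the finitely many sets with $t<p$ have finite constants.

\begin{Proposition}
For each integer $t\ge1$ there is a finite set $S\subset\D^2$ such that $\Cdb(S,p)\lesssim1$ for $1\le p\le t$, and $\Cint(S,p)\gtrsim t$ for $p\ge2$.
\end{Proposition}

The set $S$ will consist of $N$ full layers and of a tree of thin layers. Each thin layer lies over a set where a certain sum of independent signs is large. These sets are small enough to preserve dual boundedness, and their kernels almost cancel a combination of the kernels of the full layers.

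\subsection{Construction.}
Let $\eps\le t^{-2}$ be the probability that a standard real Gaussian variable has modulus greater than $t$. Put $\lambda:=\lceil\eps^{-1/2}\rceil$ and $L:=\lambda^2$, so that $1\le L\eps\le4$. By the central limit theorem we can choose integers $n_0=1,n_1,\dots,n_L=:N$, with $n_l$ a multiple of $2n_{l-1}$, such that for independent symmetric signs $\xi_j$
\begin{equation}\label{clt}
\frac\eps2\le\mathbb P\Big(\Big|x+\sum_{j=1}^{n_l-n_{l-1}}\xi_j\Big|>t\sqrt{n_l}\Big)\le2\eps\qquad\text{whenever }|x|\le n_{l-1}.
\end{equation}

For $0\le l\le L$, cut $\{1,\dots,N\}$ into consecutive intervals of length $n_l$, the \emph{blocks of level $l$}. Let $m$ be a large integer. To a block $I=\{i,\dots,k\}$ of level $l$ we attach
$$r_I:=m^{(L+1)k+l},\qquad s_I:=m^{(L+1)(N+1-i)+l},\qquad\Gamma_I:=\Gamma(2r_I,2s_I).$$
We write $\Sigma_I,\pi_I$ for $\Sigma_{2r_I,2s_I},\pi_{2r_I,2s_I}$, and in this section the index $j$ stands for the block $\{j\}$. The $r_I$ are distinct powers of $m$, and so are the $s_I$. If $I'\supsetneq I$, then $r_{I'}\ge mr_I$ and $s_{I'}\ge ms_I$. If $I'\not\supset I$, then $r_{I'}<r_I$ or $s_{I'}<s_I$.

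The function $h:=\frac13(P_{1/2}-P_{-1/2})$ on $\T$ is odd, and $|h|\le1$. Choose an even $Q$ such that $h$ varies by at most $1/\lambda$ on each half-open arc between consecutive $Q$-th roots of unity. There are odd functions $\tau_1,\dots,\tau_\lambda:\T\to\{\pm1\}$, constant on these arcs, whose mean is within $3/\lambda$ of $h$. Number the pairs $(\alpha,\beta)\in\{1,\dots,\lambda\}^2$ by $l=1,\dots,L$, and put
$$\xi_{l,j}(u):=\tau_\alpha(u_1^{r_j})\tau_\beta(u_2^{s_j}),\qquad g_j(u):=h(u_1^{r_j})h(u_2^{s_j}).$$

We take $m$ to be a multiple of $Q$, and $o(1)$ refers to $m\to\infty$ with $t$ fixed. By the \emph{digits} of $u_i$ we mean those of $\arg u_i/2\pi$ in base $m$. They are independent random variables. The vector $\xi_{\cdot,j}$ depends on one digit of $u_1$ and one digit of $u_2$, and these digits are different for different $j$. So the vectors $\xi_{\cdot,j}$ are independent, and each $\xi_{l,j}$ is a symmetric sign.

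For a block $I$ of level $l\ge1$ put
$$X_I:=\sum_{j\in I}\xi_{l,j},\qquad E_I:=\{|X_I|>t\sqrt{n_l}\}.$$
By (\ref{clt}), $|E_I|\ge\eps/2$. Our set is
$$S:=\bigcup_{j=1}^N\Gamma_j\ \cup\bigcup_{I\text{ of level}\ge1}\{c\in\Gamma_I:\ c^*\in E_I\}.$$

An \emph{$(r,s)$-cell} is the product of a half-open arc between consecutive $r$-th roots of unity and one between consecutive $s$-th roots of unity. Let $\phi$ be a fixed function of $X_I$. It is constant on each $(Qr_I/m,Qs_I/m)$-cell $R$. By (\ref{local}), $\Sigma_I\phi-\phi\pi_I$ is bounded independently of $m$, and uniformly in $R$
\begin{equation}\label{cell}
\frac1{|R|}\int_R|\Sigma_I\phi-\phi\pi_I|\lesssim\sup|\phi|\,\frac{Q\log m}m=o(1).
\end{equation}

\subsection{The dual sequence.}
Let $a\in S\cap\Gamma_I$, with $I$ of level $l$, and let $I=I_l\subset I_{l+1}\subset\dots\subset I_L$ be the blocks containing $I$. The inner function
$$b(u):=\prod_{r_{I'}<r_I}B_{2r_{I'}}(u_1)\prod_{s_{I'}<s_I}B_{2s_{I'}}(u_2)$$
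vanishes on $\Gamma_{I'}$ whenever $I'\not\supset I$. By (\ref{blaschke}), $|b(a)|\gtrsim1$. For $k>l$, the function
$$\Theta_k(u):=1-4u_1^{2r_{I_k}}\sum_{c\in S\cap\Gamma_{I_k}}e_c(u)$$
vanishes on $S\cap\Gamma_{I_k}$. By (\ref{ec}),
$$|\Theta_k(a)-1|\lesssim4^{-m},\qquad|\Theta_k|\le1+C\,\Sigma_{I_k}1_{E_{I_k}}\ \text{ on }\T^2 .$$
So $\rho:=e_a\,b\prod_{k>l}\Theta_k$ vanishes on $S\setminus\{a\}$, and $|\rho(a)|\gtrsim1$ for large $m$.

Let $R$ be an $(r_I,s_I)$-cell. For each $k>l$ it is a union of $(Qr_{I_k}/m,Qs_{I_k}/m)$-cells. So (\ref{cell}) gives, uniformly in $R$ and in $p\le t$,
$$\frac1{|R|}\int_R\prod_{k>l}|\Theta_k|^p\le\frac1{|R|}\int_R\prod_{k>l}\big(1+C_p1_{E_{I_k}}\big)+o(1).$$
Conditioning on $R$ fixes the first digits of $u_1$ and of $u_2$, so the vectors $\xi_{\cdot,j}$ remain independent. If $j\notin I$, then $r_j>r_I$ or $s_j>s_I$. Thus one of the two digits defining $\xi_{\cdot,j}$ stays free, and each $\xi_{k,j}$ is still a symmetric sign. By (\ref{clt}), the probability of $E_{I_k}$, given $R$ and the vectors $\xi_{\cdot,j}$ with $j\in I_{k-1}$, is at most $2\eps$. The last mean is therefore at most $(1+2C_p\eps)^L\le e^{8C_p}$.

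Now $|e_a|^p\lesssim d(a)P_a$, and $P_a$ varies by a bounded factor on each $(r_I,s_I)$-cell. Summing over the cells gives $\|\rho\|_p^p\lesssim d(a)$. Hence $\Cdb(S,p)\lesssim1$ for $p\le t$, if $m$ is large.

\subsection{The interpolating constant.}
Define $y_c:=4c_1^{r_j}c_2^{s_j}=\pm1$ for $c\in\Gamma_j$, $1\le j\le N$, and $y_c:=0$ on the rest of $S$. For $p\ge2$ we have $\|y\|_{p,S}\lesssim N^{1/p}\le\sqrt N$. The identity preceding (\ref{pi}) gives
$$g_j=\frac1{9r_js_j}\sum_{c\in\Gamma_j}y_cP_c .$$
For a block $I$ of level $l\ge1$ put
$$H_I:=\frac{n_l}{\int_{E_I}|X_I|}\,\operatorname{sgn}(X_I)1_{E_I}.$$
By symmetry, $\int H_I\xi_{l,j}=1$ for $j\in I$. Moreover
\begin{equation}\label{HI}
\|H_I\|_2^2\le\frac{n_l}{t^2|E_I|}\le\frac{2Ln_l}{t^2}.
\end{equation}
From now on, sums over $I$ run over the blocks of level at least $1$. Put
$$W:=\sum_jg_j-\frac1L\sum_I\Sigma_IH_I .$$
If $f\in H^p$ and $f|_S=y$, then $\int fW=4N/9$. So it is enough to prove $\|W\|_2\lesssim\sqrt N/t$, because then $\|f\|_p\ge\|f\|_2\gtrsim t\sqrt N$.

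By (\ref{cell}), up to an error $o(1)$ in $L^2$, the function $W$ equals
$$\sum_j\Big(g_j-\frac1L\sum_l\xi_{l,j}\Big)-\frac1L\sum_I(H_I-X_I)-\frac1L\sum_IH_I(\pi_I-1).$$
We estimate these three sums.

(i) Each term of the first sum has modulus at most $6/\lambda\le6/t$. The rotation $u_1\mapsto e^{i\pi/r_j}u_1$ changes the sign of the $j$-th term and preserves the later ones. So the terms are orthogonal, and the sum has norm at most $6\sqrt N/t$.

(ii) Let $R_l$ be the sum of $H_I-X_I$ over the blocks of level $l$. The function $H_I$ is an odd symmetric function of the signs $\xi_{l,j}$, $j\in I$, and its linear part is $X_I$. Hence
$$R_l=\sum_Fc_{l,\#F}\prod_{j\in F}\xi_{l,j},$$
where $F$ runs over the subsets of blocks of level $l$ with $\#F\ge2$. By (\ref{HI}), $\|R_l\|_2^2\le2LN/t^2$.

Let $k<l$. Products over different sets $F$ are orthogonal, even for different levels. So only the sets $F$ lying in a block of level $k$ contribute to $\langle R_k,R_l\rangle$. Among the subsets of a block of level $l$ with a given cardinality at least $2$, their proportion is at most $n_k/n_l\le2^{k-l}$. Thus
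$$|\langle R_k,R_l\rangle|\le2^{(k-l)/2}\,\frac{2LN}{t^2},\qquad\text{and so}\qquad\Big\|\frac1L\sum_lR_l\Big\|_2^2\lesssim\frac N{t^2}.$$

(iii) Up to a uniform error $o(1)$, we may replace $\pi_I$ by the function $\tilde\pi_I$ obtained by averaging it over each $(mr_I,ms_I)$-cell. This function has mean $1$ and depends on one digit of $u_1$ and one digit of $u_2$. These two digits occur in no other $\tilde\pi_{I'}$ and in none of the $\xi_{l,j}$. So the functions $H_I(\tilde\pi_I-1)$ are orthogonal. By (\ref{pi}) and (\ref{HI}),
$$\Big\|\frac1L\sum_IH_I(\tilde\pi_I-1)\Big\|_2^2\lesssim\frac1{L^2}\sum_I\|H_I\|_2^2\lesssim\frac N{t^2}.$$

Hence $\|W\|_2\lesssim\sqrt N/t$ for large $m$, and the proposition is proved. \hfill$\square$

\end{document}
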